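\documentclass[onecolumn,noshowpacs,noshowkeys,pra]{revtex4}
\usepackage{times,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\DeclareMathOperator{\trace}{Tr}
\newcommand{\ket}[1]{\left|#1\right\rangle}
\newcommand{\bra}[1]{\left\langle#1\right|}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}
\title{The square root law for the thermal-noise bosonic channel, to within a logarithmic term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to an additive $\OO(\ln n)$, how much information Alice can send to Bob with \emph{low probability of detection} (LPD) in $n$ uses of a lossy thermal-noise bosonic channel. Bob's average error probability must be at most $\delta$. Warden Willie, who collects all the light that Bob does not and measures it optimally, must err with probability at least $\frac12-\epsilon$. We find the exact coefficient of $\sqrt n$ and of a second term, which has order $n^{1/4}\sqrt{\ln n}$. The converse holds for all input states, including states entangled across channel uses and states of unbounded energy. The limit is attained by putting a photon number state in one randomly chosen mode, and no secret key is needed if Bob collects more than half of the light. We also find the limit for laser light, which has the same first term and a strictly worse second term. Finally, we obtain a matching pair of bounds when detectability is measured by relative entropy.
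\end{abstract}
\maketitle

A transmitter can hide the existence of a message by keeping its signal below the fluctuations of the noise that an adversary expects to see. Bash, Guha, Goeckel and Towsley \cite{bash13} showed that this works on the thermal-noise bosonic channel against any adversary allowed by quantum mechanics: on the order of $\sqrt n$ bits can be hidden in $n$ channel uses. Their converse covered product codewords of bounded photon number variance. It was extended to entangled codewords, still under a variance condition, in \cite{bash15}.

The constant in this \emph{square root law} is known when Willie's error probability is replaced by quantum relative entropy (QRE) and Bob's error vanishes \cite{bullock20,gagatsos20}. Ref.~\cite{gagatsos20} also gives a second-order achievability bound for coherent states, without a matching converse. For the original criterion, Wang, Erdo\u{g}an and Bloch \cite{wang22} obtained upper and lower bounds on the constant that do not meet. To our knowledge the constant has remained open for that criterion, and the second-order term for both.

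More is known for classical channels. For binary-input discrete channels, deterministic encoders and maximal error probability, the first two terms were found by Tahmasbi and Bloch \cite{tahmasbi19} and by Zhang, Zhou and Li \cite{zhang26}. Average error probability, the criterion of \cite{bash13}, behaves differently because Alice gains by sometimes staying silent. This was observed in \cite{tahmasbi19}, and \cite{bouette25} gives upper and lower bounds on the resulting constant for the Gaussian channel.

In this paper we solve the problem posed in \cite{bash13} up to a logarithmic remainder. The main step is a one-shot bound: among all $n$-mode inputs with a given total photon number, a number state in a single mode is the easiest for Bob to tell from noise. We derive it from the majorization theorem of Lieb and Solovej \cite{lieb16}. Willie's total photon count also depends on the input only through its total photon number, so the coding problem becomes one-dimensional. We then use on-off signaling and a supporting line, as Yang, Caire, Durisi and Polyanskiy \cite{yang15} did for long-term power constraints, where a similar $\sqrt{\ln n}$ factor appears. Number states also arise in \cite{tan26}, which optimizes the single-mode state used in sparse covert signaling.

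To state the results, let $0<\eta<1$ be the transmissivity from Alice to Bob, let $\gamma=1-\eta$, and let $N_B>0$ be the mean photon number of the environment. The noise levels at Bob and Willie are $\nu_b=\gamma N_B$ and $\nu_w=\eta N_B$, and we put
\begin{align}
\beta_b=\ln(1+1/\nu_b),\qquad \beta_w=\ln(1+1/\nu_w),\qquad v_{\rm q}=\eta(1-\eta)(1+2N_B),\qquad v_{\rm c}=v_{\rm q}+\eta^2 .
\end{align}
We write $\phi$ and $\Phi$ for the standard normal density and distribution function, and $Q=1-\Phi$. Fix $\epsilon,\delta>0$ with $2\epsilon+\delta<1$, and set
\begin{align}\label{eq:x0}
x_0=2\Phi^{-1}\Big(\frac12+\frac{\epsilon}{1-\delta}\Big),\qquad c=\frac{(1-\delta)\,x_0\,\phi(x_0/2)}{2\epsilon}.
\end{align}
For $v>0$, define Alice's photon budget $k_0$, a number $z>0$, and the payload $B_n(v)$ by
\begin{align}\label{eq:B}
k_0=\frac{x_0}{\gamma}\sqrt{n\nu_w(1+\nu_w)},\qquad \phi(z)=\frac c\eta\sqrt{\frac v{k_0}},\qquad
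B_n(v)=\beta_b\left[\eta k_0-\sqrt{vk_0}\left(z+\frac{Q(z)}{\phi(z)}\right)\right].
\end{align}
Since $z^2=\frac12\ln n+\OO(1)$,
\begin{align}\label{eq:Bexp}
B_n(v)=\beta_b\eta k_0-\beta_b\sqrt{\tfrac12vk_0\ln n}+\OO\big(n^{1/4}/\sqrt{\ln n}\big).
\end{align}
Information is measured in nats. All statements are for large $n$, and implied constants depend only on the channel and on the fixed tolerances. We denote Bob's and Willie's error probabilities by $\PP_e^{(b)}$ and $\PP_e^{(w)}$.

First we give the achievability result.

\begin{theorem}\emph{(Sharp square root law)}\label{th:ach}
There are codes with $M$ messages and $J$ key values such that $\PP_e^{(b)}\le\delta$, $\PP_e^{(w)}\ge\frac12-\epsilon$ for every measurement by Willie, and
\begin{align}
\ln M\ge B_n(v_{\rm q})-\OO(\ln n),\qquad \ln J\le\max\{0,\gamma\beta_w-\eta\beta_b\}\,k_0+\OO\big(n^{1/4}\sqrt{\ln n}\big).
\end{align}
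The codebook may be public. If $\eta>\frac12$, no key is needed.
\end{theorem}

Next we show that no code does better.

\begin{theorem}\emph{(Full converse to Theorem \ref{th:ach})}\label{th:conv}
Suppose that $\PP_e^{(b)}\le\delta$, and that $\PP_e^{(w)}\ge\frac12-\epsilon$ for every test based on Willie's total photon count. Then $\ln M\le B_n(v_{\rm q})+\OO(\ln n)$, for arbitrary input states, an arbitrary decoder, and any amount of classical secret key.
\end{theorem}

In particular, the largest number of messages $M^*$ satisfies
\begin{align}\label{eq:cap}
\lim_{n\to\infty}\frac{\ln M^*}{\sqrt n}=\frac{2\eta\sqrt{\eta N_B(1+\eta N_B)}}{1-\eta}\,\ln\Big(1+\frac1{(1-\eta)N_B}\Big)\,\Phi^{-1}\Big(\frac12+\frac\epsilon{1-\delta}\Big).
\end{align}
Some restriction on $2\epsilon+\delta$ is necessary. If it exceeds one, Alice can send arbitrarily bright codewords with probability $2\epsilon$, and $M^*$ is infinite.

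The schemes of \cite{bash13,gagatsos20} without shared entanglement use laser light. The third theorem shows what this costs.

\begin{theorem}\emph{(Laser light is suboptimal at second order)}\label{th:laser}
If every codeword must be a mixture of coherent states, then Theorems \ref{th:ach} and \ref{th:conv} hold with $v_{\rm c}$ in place of $v_{\rm q}$. The loss is $(1+o(1))\,\beta_b(\sqrt{v_{\rm c}}-\sqrt{v_{\rm q}})\sqrt{\frac12k_0\ln n}$ nats.
\end{theorem}

The last theorem treats the criterion of \cite{bullock20,gagatsos20}. Let $d_{\rm KL}(q,x)$ be the relative entropy of the density $(1-q)\phi(y)+q\phi(y-x)$ with respect to $\phi(y)$.

\begin{theorem}\emph{(Sharp square root law for relative entropy)}\label{th:qre}
Fix $\Delta>0$ and $0<\delta<1$. Require that $\PP_e^{(b)}\le\delta$, and that the QRE of Willie's state with respect to his noise state be at most $\Delta$. With unrestricted classical key, $\ln M^*=B_n(v_{\rm q})+\OO(\ln n)$, where \eqref{eq:x0} is replaced by
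\begin{align}\label{eq:x0qre}
d_{\rm KL}(1-\delta,x_0)=\Delta,\qquad c=\frac{x\,\partial_xd_{\rm KL}}{q\,\partial_qd_{\rm KL}}\bigg|_{(q,x)=(1-\delta,\,x_0)} .
\end{align}
\end{theorem}

As $\delta\to0$, here $x_0\to\sqrt{2\Delta}$, which recovers the capacity found in \cite{gagatsos20}. For fixed $\delta$, convexity gives $x_0\ge\sqrt{2\Delta/(1-\delta)}$, so the achievability bound of \cite{gagatsos20} is exceeded already in its first term.

After describing the model and its photon statistics, we prove the four theorems in order. Routine calculations are in the Supplement.

\section{Prerequisites}

\textit{Channel model}---Each of Alice's $n$ modes meets a thermal mode with mean photon number $N_B$ on a beamsplitter. Bob holds one output and Willie the other. Let $\mathcal E_{\kappa,\nu}$ be the attenuator with transmissivity $\kappa$ that maps vacuum to the thermal state
\begin{align}
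\tau_\nu=\frac1{1+\nu}\sum_{i\ge0}\Big(\frac{\nu}{1+\nu}\Big)^i\ket i\bra i .
\end{align}
The $n$-mode channels are $\mathcal E_b=\mathcal E_{\eta,\nu_b}^{\otimes n}$ and $\mathcal E_w=\mathcal E_{\gamma,\nu_w}^{\otimes n}$. When Alice is silent their outputs are $\sigma_b=\tau_{\nu_b}^{\otimes n}$ and $\sigma_w=\tau_{\nu_w}^{\otimes n}$.

Let $\hat N$ be the total photon number and $P_l$ the projector onto its eigenspace with eigenvalue $l$, which we call sector $l$. Both channels commute with the group $U(n)$ of passive mode transformations, including the phase rotations $e^{i\theta\hat N}$. This group acts irreducibly on each sector, so an invariant operator is a multiple of the identity on each sector. The states $\sigma_b$ and $\sigma_w$ are invariant.

\textit{Hypothesis testing}---A code consists of arbitrary $n$-mode states $\rho_{\mu,s}$ and, for each $s$, a measurement $\{\Lambda_{\mu|s}\}_\mu$. The message $\mu$ is uniform on $M$ values. The key $s$ is a classical random variable, independent of $\mu$ and unknown to Willie. Alice and Bob share no entanglement. With $\bar\rho=\EE\rho_{\mu,s}$, and with equal priors and an optimal measurement for Willie,
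\begin{align}
\PP_e^{(b)}=1-\EE\trace[\Lambda_{\mu|s}\mathcal E_b(\rho_{\mu,s})],\qquad
\PP_e^{(w)}=\frac12-\frac14\|\mathcal E_w(\bar\rho)-\sigma_w\|_1 .
\end{align}
Thus the LPD requirement is $\frac12\|\mathcal E_w(\bar\rho)-\sigma_w\|_1\le2\epsilon$.

\textit{Photon statistics}---We use the decomposition $\mathcal E_{\kappa,\nu}=\mathcal A\circ\mathcal L$ \cite{garcia12}. Here $\mathcal L$ is pure loss with transmissivity $p=\kappa/(1+\nu)$, and $\mathcal A$ is the quantum-limited amplifier with gain $1+\nu$. If $\rho$ is a state in sector $k$, there are states $\rho_j$ in sectors $j$ such that
\begin{align}\label{eq:sectors}
\mathcal L^{\otimes n}(\rho)=\sum_{j=0}^k\binom kjp^j(1-p)^{k-j}\rho_j,\qquad
\mathcal A^{\otimes n}(\rho_j)=\sum_{i\ge0}\frac{\nu^i\,\mathcal T^i(\rho_j)}{i!\,(1+\nu)^{n+j+i}},
\end{align}
where $\mathcal T(\rho)=\sum_{r=1}^n\hat a_r^\dagger\rho\,\hat a_r$. It follows (see the Supplement) that for any input whose total photon number is the random variable $K$, the total output count is distributed as
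\begin{align}\label{eq:count}
\sum_{i=1}^nY_i+\sum_{i=1}^KX_i .
\end{align}
The summands are independent of each other and of $K$. Each $Y_i$ is geometric on $\{0,1,\dots\}$ with mean $\nu$. Each $X_i$ is zero with probability $1-p$ and otherwise has the law of $1+Y_1$. Hence $\EE X_i=\kappa$ and $\EE X_i^2=\kappa(1+2\nu)$.

We write $S(K)$ for \eqref{eq:count} with Bob's parameters and \emph{one} mode. We write $Z(K)$ for \eqref{eq:count} with Willie's parameters and $n$ modes, and put
\begin{align}
\tilde Z(K)=\frac{Z(K)-n\nu_w}{\sqrt{n\nu_w(1+\nu_w)}} .
\end{align}
Both $S(K)$ and $Z(K)$ are stochastically increasing in $K$.

\textit{Pulses}---A unit vector $u\in\mathbb C^n$ defines a mode with creation operator $\sum_ru_r\hat a_r^\dagger$ and number operator $\hat n_u$. A \emph{pulse} $\pi_u$ of integer strength $k$ has all modes orthogonal to $u$ in vacuum. In a \emph{number pulse}, mode $u$ is in the state $\ket k$. In a \emph{laser pulse}, it is in a phase-averaged coherent state with mean photon number $k$. The photon number $K_k$ of the pulse is $k$ in the first case and Poisson with mean $k$ in the second. Put $S_k=S(K_k)$ and $\tilde Z_k=\tilde Z(K_k)$.

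By covariance, either channel maps a pulse to a number-diagonal state of mode $u$, tensored with thermal states of the other modes. Bob's count in mode $u$ is $S_k$. It is the sum of $Y_1$ and $k$ i.i.d.\ variables with exponential tails, mean $\eta$ and variance $v$. For number pulses $v=\eta(1+2\nu_b)-\eta^2=v_{\rm q}$, and for laser pulses $v=\eta(1+2\nu_b)=v_{\rm c}$. From now on $v$ is the variance of the pulse type in use, $\xi$ is a standard normal variable, and
\begin{align}
q_0=1-\delta,\qquad R=Q(z)/\phi(z),\qquad \zeta=(\ln n)/k_0 .
\end{align}
Note that $R=o(1)$ and $Q(z)=\OO(k_0^{-1/2})$. The following estimates are proved in the Supplement.

\begin{lemma}\label{lem:clt}
For either pulse type:

(a) Uniformly in $0\le k\le2k_0$, the laws of $\tilde Z_k$ and $\xi+x_0k/k_0$ are within $\OO(n^{-1/2})$ in both Kolmogorov and Wasserstein-1 distance.

(b) For each $A>0$ there is a constant $C$ such that, for $|k-k_0|\le A\sqrt{k_0\ln n}$ and all real $t$,
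\begin{align}
\Phi\Big(\frac{\eta k-t-C\ln n}{\sqrt{vk_0}}\Big)-\frac1n\le\PP[S_k\ge t]\le\Phi\Big(\frac{\eta k-t+C\ln n}{\sqrt{vk_0}}\Big)+\frac1n .
\end{align}

(c) The likelihood ratio $\ell_k(l)=\PP[Z(K_k)=l]/\PP[Z(0)=l]$ is nondecreasing in $l$.
\end{lemma}

\section{Achievability}

Alice encodes her message in the choice of the mode $u$. Averaged over $u$, a pulse reveals only its photon number to Willie. She stays silent with probability slightly below $\delta$, which lets her use a brighter pulse the rest of the time. The key is sized by the resolvability method of \cite{bloch16}, for which we use a standard second-moment form of quantum soft covering (compare \cite{cheng24}). The argument applies to both pulse types, and Theorem \ref{th:ach} is the case of number pulses.

\begin{proof}\emph{(Theorem \ref{th:ach}).}
\textit{Construction:} Set
\begin{align}\label{eq:params}
q=q_0\big(1+Q(z)+\zeta\big),\qquad k=\Big\lfloor k_0\Big(1-\frac{Q(z)+2\zeta}c\Big)\Big\rfloor,\qquad m=\big\lfloor\eta k-z\sqrt{vk_0}-C\ln n\big\rfloor,
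\end{align}
with $C$ from Lemma \ref{lem:clt}(b) for $A=1$. Then $q<1$ and $|k-k_0|=\OO(\sqrt{k_0})$. By \eqref{eq:B}, $\eta k_0Q(z)/c=R\sqrt{vk_0}$, so $\beta_bm=B_n(v)-\OO(\ln n)$. Let
\begin{align}
L=\lceil n\nu_b+\sqrt n\ln n\rceil,\qquad \alpha=\Big(\frac L{L+n-1}\Big)^m,\qquad M=\Big\lfloor\frac1{n^2\alpha}\Big\rfloor .
\end{align}
Since $\ln(1+(n-1)/L)=\beta_b-\OO(n^{-1/2}\ln n)$ and $m=\OO(\sqrt n)$, we have $\ln M=B_n(v)-\OO(\ln n)$.

By the Chernoff bound there is $m'=\gamma k+\OO(\sqrt{k\ln n})$ such that Willie's count in the mode of a pulse exceeds $m'$ with probability at most $n^{-2}$. Let the key be uniform on
\begin{align}
J=\lceil n^4e^{\beta_wm'}/M\rceil
\end{align}
values. This gives the stated key length. As a function of $\eta$, the difference $\gamma\beta_w-\eta\beta_b$ is strictly decreasing and vanishes at $\frac12$. Hence $J=1$ when $\eta>\frac12$.

Draw $MJ$ independent uniformly distributed unit vectors $u(\mu,s)$. Alice sends the pulse $\pi_{u(\mu,s)}$ of strength $k$ with probability $q$, and vacuum otherwise.

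\textit{Analysis (Willie):} Let $\omega_u=\mathcal E_w(\pi_u)$ and $\bar\omega=\EE_u\omega_u$. Both $\bar\omega$ and $\sigma_w$ are $U(n)$-invariant, so their trace distance is the total variation distance between their photon counts. By Lemma \ref{lem:clt}(c) a threshold test attains that distance. With $x=x_0k/k_0$, Lemma \ref{lem:clt}(a) then gives
\begin{align}\label{eq:tv}
\tfrac12\|\bar\omega-\sigma_w\|_1=\sup_y\,[\Phi(y)-\Phi(y-x)]+\OO(n^{-1/2})=2\Phi(x/2)-1+\OO(n^{-1/2}).
\end{align}

Next we bound $\Theta=\|\frac1{MJ}\sum_{\mu,s}\omega_{u(\mu,s)}-\bar\omega\|_1$. Let $\omega_u'=\omega_u\mathbf 1\{\hat n_u\le m'\}$, so that $\|\omega_u-\omega'_u\|_1\le n^{-2}$. The operators $\omega'_u$ and $\sigma_w$ commute, and $\omega'_u\le(1+\nu_w)e^{\beta_wm'}\sigma_w$. Therefore $H_u=\sigma_w^{-1/4}\omega'_u\sigma_w^{-1/4}$ satisfies $\|H_u\|_2^2\le(1+\nu_w)e^{\beta_wm'}$. H\"older's inequality gives $\|\sigma_w^{1/4}H\sigma_w^{1/4}\|_1\le\|H\|_2$ for every Hilbert--Schmidt operator $H$. We apply it to the average of the $MJ$ independent centered operators $H_{u(\mu,s)}-\EE_uH_u$ and obtain
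\begin{align}\label{eq:cover}
\EE\Theta\le\frac2{n^2}+\sqrt{\frac{(1+\nu_w)e^{\beta_wm'}}{MJ}}=\OO(n^{-2}).
\end{align}

\textit{Analysis (Bob):} Define the projector $T_u=\mathbf 1\{\hat n_u\ge m\}\mathbf 1\{\hat N\le L\}$. The total count of $\mathcal E_b(\pi_u)$ has mean $n\nu_b+\OO(\sqrt n)$. By \eqref{eq:count} and Bernstein's inequality it exceeds $L$ with probability at most $1/n$. Together with Lemma \ref{lem:clt}(b), this gives
\begin{align}
\trace[(I-T_u)\mathcal E_b(\pi_u)]\le Q(z)+2/n .
\end{align}
The operator $\EE_uT_u$ is invariant, and vanishes outside the sectors $m\le l\le L$. On such a sector, counting number states shows that it is the identity times
\begin{align}
\binom{l-m+n-1}{n-1}\Big/\binom{l+n-1}{n-1}=\prod_{i=0}^{m-1}\frac{l-i}{l+n-1-i}\le\alpha .
\end{align}
Thus $\EE_uT_u\le\alpha I$.

Bob uses $\Lambda_{\mu|s}=\Sigma_s^{-1/2}T_{u(\mu,s)}\Sigma_s^{-1/2}$, where $\Sigma_s=\sum_\mu T_{u(\mu,s)}$ is inverted on its support. The remaining outcome counts as an error. The Hayashi--Nagaoka inequality \cite[Lemma 2]{hayashi03} states that, for $0\le T\le I$, $V\ge0$ and $t>0$,
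\begin{align}
I-(T+V)^{-1/2}T(T+V)^{-1/2}\le(1+t)(I-T)+(2+t+t^{-1})V .
\end{align}
Take $t=1/n$, and let $P_{\rm on}$ be Bob's average error probability given that a pulse is sent. Since the vectors are independent,
\begin{align}\label{eq:pon}
\EE P_{\rm on}\le(1+1/n)\big(Q(z)+2/n\big)+4nM\alpha=Q(z)+\OO(1/n).
\end{align}

\textit{Choice of codebook:} By \eqref{eq:cover} and \eqref{eq:pon}, some codebook has $P_{\rm on}+n\Theta\le Q(z)+\OO(1/n)$. Fix it. Then $\Theta=\OO(1/n)$, and
\begin{align}\label{eq:succ}
1-\PP_e^{(b)}\ge q\big(1-Q(z)-\OO(1/n)\big)=q_0\big(1+\zeta-\OO(1/k_0)\big)\ge1-\delta .
\end{align}

For Willie, let $d(q,x)=q(2\Phi(x/2)-1)$. By \eqref{eq:tv}, $\frac12\|\mathcal E_w(\bar\rho)-\sigma_w\|_1\le d(q,x)+\OO(n^{-1/2})$. Definition \eqref{eq:x0} says that $d=2\epsilon$ and $c=x\partial_xd/(q\partial_qd)$ at the point $(q_0,x_0)$. Expanding about that point and using \eqref{eq:params},
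\begin{align}
d(q,x)&=d(q_0,x_0)+q_0\,\partial_qd\cdot\Big[\Big(\frac q{q_0}-1\Big)+c\Big(\frac x{x_0}-1\Big)\Big]+\OO(1/k_0)\nonumber\\
&\le d(q_0,x_0)-q_0\,\partial_qd\cdot\zeta+\OO(1/k_0).\label{eq:margin}
\end{align}
Since $\partial_qd>0$ and $\zeta$ has order $n^{-1/2}\ln n$, the negative term dominates all the remainders. Hence $\frac12\|\mathcal E_w(\bar\rho)-\sigma_w\|_1\le2\epsilon$.
\end{proof}

\noindent\emph{Remark.} The photon budget in \cite{bash13}, obtained from Pinsker's inequality, corresponds to $4\epsilon$ in place of $x_0$. The true value satisfies $x_0>2\sqrt{2\pi}\,\epsilon/(1-\delta)$. The Pinsker factor $\sqrt{\pi/2}$ is the same as in the classical case \cite{tahmasbi19,zhang26}.

\section{Full Converse to Theorem \ref{th:ach}}

We bound Bob's success probability and Willie's advantage by two functions of Alice's total photon number, and then compare these functions pointwise. The bound on Bob rests on the following result.

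\medskip\noindent\textbf{Lieb--Solovej theorem} \cite[Th.~4.2]{lieb16}\textbf{.} \emph{For every state $\rho$ in sector $j$ of $n$ modes and every $i\ge0$, the eigenvalues of $\mathcal T^i(\rho)$ are majorized by those of $\mathcal T^i(\ket{j,0,\dots,0}\bra{j,0,\dots,0})$.}\medskip

Up to normalization, $\mathcal T^i$ is the universal cloning channel. Its relation to amplifiers, which appears in \eqref{eq:sectors}, is known; see, for example, \cite{bradler11}.

\begin{lemma}\label{lem:oneshot}
Let $\rho$ be any $n$-mode state, with total photon number $K$. For every $m\ge0$ and every $0\le T\le I$ that commutes with $\hat N$,
\begin{align}
\trace[T\mathcal E_b(\rho)]\le\PP[S(K)\ge m]+(1+\nu_b)e^{\beta_bm}\trace[T\sigma_b].
\end{align}
\end{lemma}

\begin{proof}
By phase covariance we may replace $\rho$ by $\sum_kP_k\rho P_k$. By linearity we may then assume that $\rho$ lies in one sector $k$. Put $\lambda=(1+\nu_b)e^{\beta_bm}$, and let $\rho_j$ be as in \eqref{eq:sectors}.

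The operator $\mathcal A^{\otimes n}(\rho_j)$ is block diagonal, and its block in sector $j+i$ is a fixed multiple of $\mathcal T^i(\rho_j)$. On that sector $\sigma_b$ is a multiple of the identity. The function $y\mapsto(y-t)_+$ is convex for every $t$. Applying the Lieb--Solovej theorem in each sector therefore gives
\begin{align}
\trace\big[T(\mathcal A^{\otimes n}(\rho_j)-\lambda\sigma_b)\big]
&\le\trace\big(\mathcal A^{\otimes n}(\rho_j)-\lambda\sigma_b\big)_+\nonumber\\
&\le\trace\big(\mathcal A(\ket j\bra j)\otimes\tau_{\nu_b}^{\otimes(n-1)}-\lambda\sigma_b\big)_+\nonumber\\
&=\sum_{i\ge0}\big(\bra i\mathcal A(\ket j\bra j)\ket i-e^{\beta_b(m-i)}\big)_+
\le\sum_{i\ge m}\bra i\mathcal A(\ket j\bra j)\ket i .
\end{align}
Now average over the binomial law of $j$. The left side becomes $\trace[T(\mathcal E_b(\rho)-\lambda\sigma_b)]$, and the right side becomes $\PP[S(k)\ge m]$.
\end{proof}

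The next lemma is the supporting line argument. Let $W=(3/\eta)\sqrt{vk_0\ln n}$.

\begin{lemma}\label{lem:line}
Take either pulse type. For each $n$, let $g$ be a nonnegative nondecreasing function on $\{0,1,\dots\}$, and suppose that
\begin{align}\label{eq:g}
g(k)=1+c\,\frac{k-k_0}{k_0}+\OO(\zeta)\qquad\text{uniformly for }|k-k_0|\le W .
\end{align}
Then there is $m=B_n(v)/\beta_b+\OO(\ln n)$ such that, for all $k\ge0$,
\begin{align}\label{eq:line}
(1+\zeta)\,\PP[S_{k+1}\ge m]\le g(k)+3/n .
\end{align}
\end{lemma}

\begin{proof}
Take $C$ from Lemma \ref{lem:clt}(b) with $A=1+3\sqrt v/\eta$. Put $m=B_n(v)/\beta_b+\eta+(C+C')\ln n$, with a constant $C'>0$ to be chosen, and let $f(k)=\PP[S_{k+1}\ge m]$. For $|k-k_0|\le W$ we have $f(k)\le\Phi(y_k)+1/n$, where
\begin{align}
y_k=z+R+\frac{\eta(k-k_0)-C'\ln n}{\sqrt{vk_0}} .
\end{align}
Since $\Phi$ is concave on $[0,\infty)$, we have $\Phi(y)\le1+\phi(z)(y-z-R)$ for $y\ge0$. By the definition of $z$, this reads
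\begin{align}
\Phi(y_k)\le1+c\,\frac{k-k_0}{k_0}-\frac{cC'}\eta\,\zeta .
\end{align}
The same bound holds when $y_k<0$, because its right side is $1-o(1)$. The remainder in \eqref{eq:g} does not depend on $C'$. We can therefore fix $C'$ so that $f(k)\le g(k)-\zeta$ for $|k-k_0|\le W$. As $f\le1$, this proves \eqref{eq:line} in that range.

For $k>k_0+W$, monotonicity and \eqref{eq:g} give $g(k)\ge g(\lfloor k_0+W\rfloor)\ge1+\zeta$, which suffices.

Finally, let $k_-=\lceil k_0-W\rceil$. Then $y_{k_-}=z+R-3\sqrt{\ln n}+o(1)\le-2\sqrt{\ln n}$. So $f(k)\le f(k_-)\le2/n$ for $k<k_0-W$, and \eqref{eq:line} holds there too.
\end{proof}

\begin{proof}\emph{(Theorem \ref{th:conv}).}
We use the notation of number pulses. Let $K$ be the total photon number of $\bar\rho$.

\textit{Analysis (Willie):} Willie counts all his photons and raises an alarm if the normalized count exceeds $x_0/2$. Put $h(y)=\mathbf 1\{y>x_0/2\}$ and
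\begin{align}\label{eq:Gamma}
\Gamma(x)=\EE h(\xi+x)-\EE h(\xi),\qquad g(k)=\frac{\EE h(\tilde Z_k)-\EE h(\tilde Z_0)}{\Gamma(x_0)} .
\end{align}
By \eqref{eq:x0}, $q_0\Gamma(x_0)=2\epsilon$ and $c=x_0\Gamma'(x_0)/\Gamma(x_0)$. The function $g$ is nonnegative and nondecreasing. It satisfies \eqref{eq:g} by Lemma \ref{lem:clt}(a) and Taylor's theorem, because $(W/k_0)^2=\OO(\zeta)$. By \eqref{eq:count}, this test errs with probability $\frac12-\frac12\Gamma(x_0)\EE g(K)$. Hence
\begin{align}\label{eq:Eg}
\EE g(K)\le q_0 .
\end{align}

\textit{Analysis (Bob):} Take $m$ from Lemma \ref{lem:line}, and suppose that $M\ge n^4e^{\beta_bm}$. Following the usual hypothesis testing converse \cite{polyanskiy10}, we regard each $T=\Lambda_{\mu|s}$ as a test against $\sigma_b$. It need not commute with $\hat N$, so we first modify it.

Let $L'=\lceil2n\nu_b\rceil$ and $\Pi=\sum_{l<L'}P_l$. We have $T\le2\Pi T\Pi+2(I-\Pi)$. The pinching inequality \cite{hayashi02} gives $\Pi T\Pi\le L'\sum_{l<L'}P_lTP_l$. Therefore
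\begin{align}
T\le V:=2L'\sum_{l<L'}P_lTP_l+2(I-\Pi).
\end{align}
The operator $T'=V(V+I/n)^{-1}$ commutes with $\hat N$, lies between $0$ and $I$, and satisfies $T'\le nV$. The function $y\mapsto y/(y+1/n)$ is operator monotone, so
\begin{align}
T'\ge T(T+I/n)^{-1}\ge T/(1+1/n),
\end{align}
and hence $T\le T'+I/n$. The Chernoff bound gives $\trace[(I-\Pi)\sigma_b]\le e^{-c'n}$ for some $c'>0$. Thus
\begin{align}
\trace[T'\sigma_b]\le2nL'\trace[T\sigma_b]+2ne^{-c'n}.
\end{align}
Apply Lemma \ref{lem:oneshot} to $T'$ and $\rho_{\mu,s}$, and average over $\mu$ and $s$. Since $\sum_\mu\Lambda_{\mu|s}\le I$ and $m=\OO(\sqrt n)$,
\begin{align}\label{eq:bob}
q_0\le\PP[S(K)\ge m]+\frac1n+2n(1+\nu_b)e^{\beta_bm}\Big(\frac{L'}M+e^{-c'n}\Big)\le\PP[S(K)\ge m]+\frac2n .
\end{align}

Now average \eqref{eq:line} over $k=K$. With \eqref{eq:Eg} and \eqref{eq:bob} this yields
\begin{align}\label{eq:contra}
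(1+\zeta)(q_0-2/n)\le q_0+3/n,
\end{align}
which is false for large $n$. Hence $\ln M<\beta_bm+4\ln n=B_n(v_{\rm q})+\OO(\ln n)$.
\end{proof}

\section{Alice Limited to Laser Light}

A laser pulse has shot noise in its photon number. This adds $\eta^2$ per photon to the variance of Bob's count, and no choice of coherent states removes it.

\begin{proof}\emph{(Theorem \ref{th:laser}).}
For achievability, use laser pulses in the proof of Theorem \ref{th:ach}. The codewords are then mixtures of coherent states, and $v=v_{\rm c}$.

For the converse, $\bar\rho$ is a mixture of $n$-mode coherent states. Its photon number $K$ is therefore Poisson conditionally on a random mean $E$, the total energy of the coherent state. Let $K'=\lfloor E\rfloor$. Given $E$, the law of $K$ lies stochastically between the Poisson laws with means $K'$ and $K'+1$.

Define $g$ by \eqref{eq:Gamma} using laser pulses, and take $m$ from Lemma \ref{lem:line} with $v=v_{\rm c}$. The lower comparison and Willie's test give $\EE g(K')\le q_0$. If $M\ge n^4e^{\beta_bm}$, the upper comparison and \eqref{eq:bob} give $q_0\le\PP[S_{K'+1}\ge m]+2/n$. Averaging \eqref{eq:line} over $k=K'$ leads to \eqref{eq:contra} again. The size of the loss follows from \eqref{eq:Bexp}.
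\end{proof}

\section{Willie Constrained by Relative Entropy}

Only the analysis of Willie changes. His threshold is replaced by a log-likelihood ratio.

\begin{proof}\emph{(Theorem \ref{th:qre}).}
Let $h_{q,x}(y)=\ln(1-q+qe^{xy-x^2/2})$. For $0<q<1$ and $x>0$, this function of $y$ is smooth, strictly increasing, bounded below and $x$-Lipschitz. Writing $d=d_{\rm KL}$,
\begin{align}\label{eq:dkl}
d(q,x)=(1-q)\,\EE h_{q,x}(\xi)+q\,\EE h_{q,x}(\xi+x).
\end{align}
The mixture density has total mass one for all $(q,x)$, so in differentiating \eqref{eq:dkl} we may hold $h_{q,x}$ fixed. In particular $d(q_0,\cdot)$ is strictly increasing. It ranges from $0$ to $\infty$, so $x_0$ is well defined.

Put $h=h_{q_0,x_0}$, and define $\Gamma$ and $g$ by \eqref{eq:Gamma} with number pulses. At $(q_0,x_0)$ we have $\partial_qd=\Gamma(x_0)>0$ and $\partial_xd=q_0\Gamma'(x_0)>0$. Thus $c=x_0\Gamma'(x_0)/\Gamma(x_0)$, and $g$ satisfies \eqref{eq:g} by the Wasserstein part of Lemma \ref{lem:clt}(a).

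\textit{Converse:} Counting photons does not increase QRE. The Donsker--Varadhan inequality then gives
\begin{align}
\Delta\ge\EE h(\tilde Z(K))-\ln\EE e^{h(\tilde Z_0)} .
\end{align}
Expanding the cumulant generating function of $Y_1$ gives $\EE e^{x_0\tilde Z_0}=e^{x_0^2/2}+\OO(n^{-1/2})$, so the logarithm is $\OO(n^{-1/2})$. Also $\EE h(\tilde Z_0)=\EE h(\xi)+\OO(n^{-1/2})$, and $\Delta=\EE h(\xi)+q_0\Gamma(x_0)$ by \eqref{eq:dkl}. Therefore
\begin{align}
\EE g(K)\le q_0+\OO(n^{-1/2}).
\end{align}
Use this in place of \eqref{eq:Eg} in the proof of Theorem \ref{th:conv}. The right side of \eqref{eq:contra} gains a term $\OO(n^{-1/2})=o(\zeta)$, so the contradiction remains.

\textit{Achievability:} Use the construction of Theorem \ref{th:ach}, and let the key be the random list of $M$ vectors itself. Then \eqref{eq:pon} and \eqref{eq:succ} give $\PP_e^{(b)}\le\delta$. Willie's state is exactly $(1-q)\sigma_w+q\bar\omega$. It is $U(n)$-invariant, so its QRE equals the relative entropy of the photon counts. This is the mean of $\ln(1-q+q\ell_k(l))$ when the count $l$ is drawn from that state.

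Let $y$ be the normalized value of $l$, and let $x=x_0k/k_0$. We show in the Supplement that, uniformly in $l$,
\begin{align}\label{eq:llr}
\ln\ell_k(l)\le xy-\frac{x^2}2+\OO\Big(\frac{1+y^2}{\sqrt n}\Big).
\end{align}
The variables $\tilde Z_0$ and $\tilde Z_k$ have bounded second moments. By Lemma \ref{lem:clt}(a), the QRE is therefore at most
\begin{align}
(1-q)\,\EE h_{q,x}(\tilde Z_0)+q\,\EE h_{q,x}(\tilde Z_k)+\OO(n^{-1/2})=d(q,x)+\OO(n^{-1/2}).
\end{align}
The expansion \eqref{eq:margin} applies to this $d$ by \eqref{eq:x0qre}, and shows that the QRE is at most $\Delta$.
\end{proof}

\section{Conclusion}

We found the LPD payload of the thermal-noise bosonic channel to within $\OO(\ln n)$, for both Willie's error probability and QRE, with no restriction on Alice's states. A total photon count is enough for Willie to enforce the limit. Laser light attains the leading term \eqref{eq:cap}, but the second term requires nonclassical light.

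We have not determined the coefficient of $\ln n$, and we do not claim that the key length in Theorem \ref{th:ach} is minimal for $\eta\le\frac12$. Our Bob makes a joint measurement on all $n$ modes, whereas the scheme of \cite{bash13} needs only homodyne detection. Finding a practical receiver that attains $B_n(v_{\rm q})$ is an open problem.

\section*{Supplementary material}

\subsection{Derivation of \eqref{eq:sectors} and \eqref{eq:count}}
The single-mode Kraus operators of $\mathcal L$ and $\mathcal A$ are, for $i\ge0$,
\begin{align}
\frac{(1-p)^{i/2}}{\sqrt{i!}}\,p^{\hat a^\dagger\hat a/2}\,\hat a^i
\qquad\text{and}\qquad
\frac1{\sqrt{i!}}\Big(\frac\nu{1+\nu}\Big)^{i/2}(\hat a^\dagger)^i\,(1+\nu)^{-(\hat a^\dagger\hat a+1)/2}.
\end{align}
Take tensor products and group the terms by the total number $i$ of photons removed or added. For loss, the multinomial theorem shows that the group $i$ maps a state $\rho$ in sector $k$ to $(1-p)^ip^{k-i}/i!$ times the $i$th iterate of $\rho\mapsto\sum_r\hat a_r\rho\,\hat a_r^\dagger$. That iterate lies in sector $k-i$ and has trace $k!/(k-i)!$. This gives the first formula in \eqref{eq:sectors}, and the same grouping gives the second.

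Since $\sum_r\hat a_r\hat a_r^\dagger=\hat N+n$, we have $\trace\mathcal T^i(\rho_j)=(n+j+i-1)!/(n+j-1)!$. So if $j$ photons survive the loss, the output count $l$ has the law
\begin{align}\label{eq:negbin}
\PP[l\mid j]=\binom{l+n-1}{l-j}\frac{\nu^{\,l-j}}{(1+\nu)^{n+l}},\qquad l\ge j .
\end{align}
This is the law of $j$ plus a sum of $n+j$ independent geometric variables with mean $\nu$, which proves \eqref{eq:count} for an input in one sector. By phase covariance, coherences between input sectors do not affect the count.

\subsection{Proof of Lemma \ref{lem:clt}}
(a) For a normalized sum of independent variables, the Kolmogorov and Wasserstein-1 distances to the standard normal law are at most an absolute constant times the Lyapunov ratio \cite{chen11}. This ratio is the sum of the third absolute central moments divided by the cube of the standard deviation of the sum. The count $Z(K_k)$ is a sum of $n+k$ independent variables with bounded third moments, so the ratio is $\OO(n^{-1/2})$. The variable $\tilde Z_k$ has mean $x_0k/k_0$ and variance $1+\OO(k/n)=1+\OO(n^{-1/2})$. Replacing this variance by one changes both distances by $\OO(n^{-1/2})$.

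(b) We use the theorem of Koml\'os, Major and Tusn\'ady \cite{kmt76}. Let $U_k$ be a sum of $k$ i.i.d.\ variables with mean $\eta$, variance $v>0$, and a moment generating function that is finite near zero. Then there are constants $C_1,C_2,C_3>0$, independent of $k$, and a coupling with $\xi$ such that
\begin{align}
\PP\big[|U_k-\eta k-\sqrt{vk}\,\xi|>C_1\ln k+t\big]\le C_2e^{-C_3t}\qquad\text{for all }t>0 .
\end{align}
Write $S_k=Y_1+U_k$. Outside an event of probability at most $1/n$, the coupling error and $Y_1$ are $\OO(\ln n)$, and $|\xi|\le2\sqrt{\ln n}$. Moreover $|\sqrt k-\sqrt{k_0}|\le A\sqrt{\ln n}$. Outside that event we therefore have $|S_k-\eta k-\sqrt{vk_0}\,\xi|\le C\ln n$, which gives both inequalities.

(c) Dividing \eqref{eq:negbin} by its value at $j=0$ gives
\begin{align}\label{eq:ratio}
\ell_k(l)=\EE_j\prod_{i=0}^{j-1}\frac{(l-i)_+}{(n+i)\nu_w},
\end{align}
where $j$ is binomial with $K_k$ trials and success probability $\gamma/(1+\nu_w)$. Every factor is nonnegative and nondecreasing in $l$.

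\subsection{Derivation of \eqref{eq:llr}}
Here $j\le k=\OO(\sqrt n)$. Put $b=\sqrt{(1+\nu_w)/(n\nu_w)}$, so that $(l-n\nu_w)/(n\nu_w)=by$ and $\EE[bj]=x$. Since $t_+\le e^{t-1}$ for all real $t$, the product in \eqref{eq:ratio} is at most the exponential of
\begin{align}
\sum_{i=0}^{j-1}\frac{l-n\nu_w-i(1+\nu_w)}{(n+i)\nu_w}
=\sum_{i=0}^{j-1}\frac{by-b^2i}{1+i/n}
=bjy-\frac{(bj)^2}2+\OO\Big(\frac{1+|y|}{\sqrt n}\Big).
\end{align}
Concavity in $bj$ gives
\begin{align}
bjy-\frac{(bj)^2}2\le xy-\frac{x^2}2+(bj-x)(y-x).
\end{align}
As $j$ is a sum of $k$ independent Bernoulli variables, Hoeffding's lemma gives
\begin{align}
\EE_j\,e^{(bj-x)(y-x)}\le e^{kb^2(y-x)^2/8}.
\end{align}
Finally $kb^2=\OO(n^{-1/2})$ and $x=\OO(1)$, which proves \eqref{eq:llr}.

\end{document}
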